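\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FH}{\mathcal{F}H^1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pst}{p_{\mathrm{St}}}
\newcommand{\ucz}{u_{0,\mathrm{c}}}
\newcommand{\lc}{\ell_{\mathrm{c}}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title[Minimal non-scattering solution]
{A short proof of the existence of a minimal non-scattering solution
for the focusing mass-subcritical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

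\begin{abstract}
Masaki proved that, for the focusing mass-subcritical NLS equation in a
weighted $L^2$ space, a scale-invariant size of the initial data attains
its infimum over the non-scattering solutions. We give a short proof which
uses no profile decomposition. We show that a space-time bound on a long but
bounded time interval extends to all positive times, uniformly for bounded
data. On a bounded interval the classical $L^2$ theory applies, and it is
enough to take a single weak limit. The same proof covers powers below the
Strauss exponent.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the Cauchy problem
\begin{equation}\tag{NLS}\label{eq:NLS}
\left\{
\begin{aligned}
 &i\partial_t u+\Delta u=-|u|^{p-1}u,\quad (t,x)\in\R^{1+N},\\
 &u(0)=f\in\FH,
\end{aligned}
\right.
\end{equation}
in any dimension $N\ge1$. Here $\FH$ is the Hilbert space with norm given by
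$\norm{f}_{\FH}^2=\norm{f}_{L^2}^2+\norm{xf}_{L^2}^2$.
We assume throughout that
\begin{equation}\label{eq:p}
 \max\Bigl(1+\frac2N,\,1+\frac4{N+2}\Bigr)<p<1+\frac4N,
\end{equation}
or equivalently that
\[
 s:=\frac2{p-1}-\frac N2\quad\text{satisfies}\quad
 0<s<\min\Bigl(1,\frac N2\Bigr).
\]
This range contains the interval $(\pst,1+\frac4N)$, where the Strauss
exponent $\pst$ is the positive root of $Np^2-(N+2)p-2=0$.
By a theorem of Tsutsumi \cite{Ts}, recalled in Section \ref{sec:crit},
every $f\in L^2$ generates a global solution. Two symmetries act on solutions,
the scaling and the Galilean transform:
\begin{align}
 u_\omega(t,x)&=\omega^{\frac2{p-1}}u(\omega^2t,\omega x),
 &&\omega>0,\label{eq:scaling}\\
 u^\xi(t,x)&=e^{i\xi\cdot x-i|\xi|^2t}u(t,x-2t\xi),
 &&\xi\in\R^N.\label{eq:galilei}
\end{align}
We measure the initial data by
\[
 \ell(f):=\norm{f}_{L^2}^{1-s}\norm{xf}_{L^2}^{s},
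\]
which both symmetries leave unchanged.

Small data in $\FH$ give rise to scattering solutions \cite{CW,GOV,NO}, whereas
standing waves do not scatter. One is thus led to look for a smallest
non-scattering solution. For $p=1+\frac4N$, with size measured by the mass,
the ground state is such a solution by a theorem of Dodson \cite{Do}.
For $\pst<p<1+\frac4N$, Masaki \cite{M1} proved that $\ell$ has a minimizer
among non-scattering data, and that no standing wave is a minimizer.
He later reached the whole range \eqref{eq:p} by means of a stability estimate
in Lorentz--Besov type spaces \cite{M2}; see also the account in \cite{M3}.

These proofs follow the scheme of Kenig and Merle \cite{KM}. In \cite{M1}, a
minimizing sequence is decomposed into infinitely many profiles, each with a
linear and a quadratic phase. The quadratic phases are removed by a scattering
theorem for oscillating data. A sum of nonlinear profiles is then compared
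with the true solution on $(0,\infty)$ by a long-time perturbation theory,
which rests on non-admissible Strichartz estimates.

Our purpose is to give a proof which needs none of these steps. We first show
that a bound for the scattering norm on $[0,T]$ extends to $[0,\infty)$
once $T$ is large in terms of that bound and of the size of the data
(Proposition \ref{prop:crit}). Solutions then have to be compared only on a
bounded interval, where the mass controls all Strichartz norms. There we split
the data just once, into a weak limit and a remainder. The remainder lies
strictly below the threshold, so it need not be decomposed further.
Moreover, we locate the weak limit by looking at the nonlinear solutions
at one fixed positive time. At such a time \eqref{eq:galilei} acts on $|u|$ as
a translation, and quadratic phases do not arise as parameters.

\subsection*{Main results}
\begin{definition}
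Let $S_\pm$ be the set of those $f\in\FH$ for which the solution $u$ of
\eqref{eq:NLS} is such that $e^{-it\Delta}u(t)$ converges in $\FH$ as
$t\to\pm\infty$. Put $S=S_+\cap S_-$ and
\[
 \lc:=\inf\{\ell(f)\mid f\in\FH\setminus S\}.
\]
\end{definition}

The following is the main theorem of \cite{M1}, in the wider range of
\cite{M2}.

\begin{theorem}\label{thm:main1}
Assume \eqref{eq:p}. Then $0<\lc<\infty$, and there is $\ucz\in\FH$ such that
\begin{enumerate}
\item $\ucz\notin S_+$;
\item $\ell(\ucz)=\lc$.
\end{enumerate}
\end{theorem}

For completeness we include its companion, also from \cite{M1}. The energy is
$E[f]=\frac12\norm{\nabla f}_{L^2}^2-\frac1{p+1}\norm{f}_{L^{p+1}}^{p+1}$.

\begin{theorem}\label{thm:main2}
Assume \eqref{eq:p}. If $f\in H^1\cap\FH$ and $E[f]<0$, then $f\notin S_+$ and
$\ell(f)>\lc$. This applies to the profile $\varphi\in H^1\cap\FH$ of every
nonzero standing wave $e^{i\omega^2t}\varphi$, $\omega>0$. Hence $\ucz$ does
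not generate a standing wave.
\end{theorem}

\begin{remark}
Only the proof of Theorem \ref{thm:main1} is claimed to be new, and several of
its ingredients are classical. Induction on the size of the data goes back to
Bourgain \cite{Bo} and, in the form of a minimal element, to \cite{KM,TVZ}.
The splitting into one weak limit and a remainder is modeled on Brezis and Lieb
\cite{BL}, and the choice of a nonzero weak limit on Lieb \cite{Lieb} and Lions
\cite{Lions}. Weak continuity of the flow is a known phenomenon; see \cite{GM}
for the cubic equation on the line. The bootstrap in Proposition
\ref{prop:crit} is a variant of the small data argument of \cite{CW}, started
at a late time. Criteria like part (1) of that proposition appear in
\cite{M1,KMMV,BFGV}.
We quote only textbook facts: Strichartz estimates, the global theory in $L^2$
and $H^1$, the Sobolev and Rellich theorems and, for standing waves, the
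Pohozaev identity.
\end{remark}

Section \ref{sec:crit} contains the reduction to a bounded time interval.
Theorem \ref{thm:main2} is proved in Section \ref{sec:main2}.
In Section \ref{sec:weak} we study solutions whose data converge weakly,
and in Section \ref{sec:main1} we deduce Theorem \ref{thm:main1}.

\section{A scattering criterion on bounded time intervals}\label{sec:crit}
We start with the exponents. Let $\delta(b)=N(\frac12-\frac1b)$.
Since $\delta(p+1)<1$ and $s<\min(1,\frac N2)$, we can fix
$\gamma\in[p+1,\infty)$ such that $\delta:=\delta(\gamma)$ lies in $(s,1)$.
(For $p>\pst$ one may take $\gamma=p+1$.) Set $\rho=2/(s+\delta)$. Then
\begin{equation}\label{eq:exp}
 \frac2\rho+\frac N\gamma=\frac2{p-1},\qquad
 1<\rho<\frac2\delta,\qquad \rho\delta>1.
\end{equation}
Define $q$ and $r$ by $1-\frac2q=\frac{p-1}\rho$ and
$1-\frac2r=\frac{p-1}\gamma$. Then $2<r\le p+1\le\gamma$ and
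$\frac2q=\delta(r)$. Thus $(q,r)$ and $(\frac2\delta,\gamma)$ are non-endpoint
admissible pairs. For a time interval $I$ we write
\begin{gather*}
 X(I)=L^\rho(I,L^\gamma),\qquad Y(I)=L^q(I,L^r),\qquad
 Y'(I)=L^{q'}(I,L^{r'}),\\
 Z(I)=C(I,L^2)\cap Y(I)\cap L^{2/\delta}(I,L^\gamma),
\end{gather*}
the last space, for compact $I$, with the sum of the three norms.
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \norm{|v|^{p-1}z}_{Y'(I)}\le\norm{v}_{X(I)}^{p-1}\norm{z}_{Y(I)},\qquad
 \norm{z}_{X(I)}\le|I|^{s/2}\norm{z}_{Z(I)}.
\end{equation}
Constants may depend on $N$, $p$ and $\gamma$; any other dependence is
displayed. The nonlinearity $F(u)=|u|^{p-1}u$ satisfies
\begin{equation}\label{eq:F}
 |F(a)-F(b)|\le p(|a|+|b|)^{p-1}|a-b|,\qquad a,b\in\C.
\end{equation}

We use three standard facts. The first is the Strichartz estimate
\cite[Theorem 2.3.3]{Ca}. If $I=[t_0,t_1]$, $z_0\in L^2$ and $h\in Y'(I)$, then
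$z(t)=e^{i(t-t_0)\Delta}z_0-i\int_{t_0}^te^{i(t-\tau)\Delta}h(\tau)\,d\tau$
belongs to $Z(I)$, and
\begin{equation}\label{eq:str}
 \norm{z}_{Z(I)}\le C_0\bigl(\norm{z_0}_{L^2}+\norm{h}_{Y'(I)}\bigr).
\end{equation}
An equation $(i\partial_t+\Delta)z=h$ is always understood in this sense.

The second is Tsutsumi's theorem (\cite{Ts}, \cite[Section 4.6]{Ca}).
For $f\in L^2$, equation \eqref{eq:NLS} has a unique solution
$u\in C(\R,L^2)$ lying in $L^a_{\mathrm{loc}}(\R,L^b)$ for all admissible
$(a,b)$. It conserves the $L^2$ norm, and
\begin{equation}\label{eq:L2}
 \norm{u}_{Z([0,T])}\le C(T,R)\qquad\text{if }\norm{f}_{L^2}\le R
 \text{ and }T<\infty.
\end{equation}

The third is the identity
$e^{it\Delta}xe^{-it\Delta}=e^{i|x|^2/4t}(2it\nabla)e^{-i|x|^2/4t}$.
Together with the Gagliardo--Nirenberg inequality it gives, for $t>0$,
\begin{equation}\label{eq:decay}
 \norm{\nabla(e^{-i|x|^2/4t}e^{it\Delta}g)}_{L^2}
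 =\frac{\norm{xg}_{L^2}}{2t},\qquad
 \norm{e^{it\Delta}g}_{L^\gamma}\le Ct^{-\delta}\norm{g}_{\FH}.
\end{equation}

If $u$ is the solution with datum $f$, we put
\[
 K_T(f):=\norm{u}_{X([0,T])},\qquad
 K(f):=\norm{u}_{X([0,\infty))}\in[0,\infty].
\]
Note that $K_T(f)$ is finite and continuous in $T$, and that $K$ is invariant
under \eqref{eq:scaling} and \eqref{eq:galilei}.
All our comparisons of solutions rest on the usual Gronwall form of
\eqref{eq:str}.

\begin{lemma}\label{lem:gronwall}
Let $I=[0,T]$, $\norm{v}_{X(I)}\le A$ and $m\in Y(I)$. If $z\in Z(I)$ and
$|(i\partial_t+\Delta)z|\le|v|^{p-1}(|z|+|m|)$, then
\[
 \norm{z}_{Z(I)}\le C(A)\bigl(\norm{z(0)}_{L^2}+\norm{m}_{Y(I)}\bigr),
\]
where $C(A)$ does not depend on $T$.
\end{lemma}
\begin{proof}
Divide $I$ into at most $1+CA^\rho$ intervals $I_j=[t_j,t_{j+1}]$ with
$C_0\norm{v}_{X(I_j)}^{p-1}\le\frac12$. By \eqref{eq:str} and
\eqref{eq:holder},
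\[
 \norm{z(t_{j+1})}_{L^2}\le\norm{z}_{Z(I_j)}
 \le2C_0\norm{z(t_j)}_{L^2}+\norm{m}_{Y(I)}.
\]
Iterate and sum over $j$.
\end{proof}

The weight $x$ generates the Galilean transforms, so weighted bounds follow
by taking difference quotients.

\begin{lemma}\label{lem:weight}
Let $f\in\FH$ and $K_T(f)\le A$. Then $U(t):=e^{-it\Delta}u(t)$ satisfies
\begin{equation}\label{eq:cauchy}
 \norm{U(t_2)-U(t_1)}_{\FH}
 \le C(A)\norm{u}_{X([t_1,t_2])}^{p-1}\norm{f}_{\FH}
\end{equation}
for $0\le t_1\le t_2\le T$. In particular $U$ is continuous in $\FH$, and
\begin{equation}\label{eq:weight}
 \sup_{0\le t\le T}\norm{U(t)}_{\FH}\le C(A)\norm{f}_{\FH}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be either $u$ or $u^\xi-u$. By \eqref{eq:F},
$|(i\partial_t+\Delta)z|\le|v|^{p-1}|z|$ with $v=C(|u|+|u^\xi|)$, and
$\norm{u^\xi}_{X(I)}=\norm{u}_{X(I)}$ for every $I$.
Lemma \ref{lem:gronwall} gives $\norm{z}_{Y([0,T])}\le C(A)\norm{z(0)}_{L^2}$.
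Hence, by \eqref{eq:str} and \eqref{eq:holder},
\[
 \norm{e^{-it_2\Delta}z(t_2)-e^{-it_1\Delta}z(t_1)}_{L^2}
 \le C(A)\norm{u}_{X([t_1,t_2])}^{p-1}\norm{z(0)}_{L^2}.
\]
For $z=u$ this is the unweighted part of \eqref{eq:cauchy}. For $z=u^\xi-u$
we have $e^{-it\Delta}z(t)=(e^{i\xi\cdot x}-1)U(t)$ and
$\norm{z(0)}_{L^2}\le|\xi|\norm{xf}_{L^2}$. Divide by $|\xi|$ and let
$\xi\to0$ along each coordinate axis. Fatou's lemma yields the weighted part.
\end{proof}

\begin{proposition}\label{prop:crit}
The following hold for data in $\FH$.
\begin{enumerate}
\item $f\in S_+$ if and only if $K(f)<\infty$.
\item For all $A,R>0$ there is $T=T(A,R)<\infty$ such that
\[
 \norm{f}_{\FH}\le R\ \text{ and }\ K_T(f)\le A
 \quad\Longrightarrow\quad K(f)\le2A.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $K(f)<\infty$, then $U(t)$ is Cauchy in $\FH$ as $t\to\infty$ by
\eqref{eq:cauchy}. Conversely, if $U(t)$ converges in $\FH$, then
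$\norm{u(t)}_{L^\gamma}=O(t^{-\delta})$ as $t\to\infty$ by \eqref{eq:decay}.
Since $\rho\delta>1$, we get $K(f)<\infty$.

(2) Suppose that $K_T(f)\le A$ and $K(f)>2A$. Then $K_{T'}(f)=2A$ for some
finite $T'>T$. By \eqref{eq:weight} and \eqref{eq:decay},
$\norm{u(t)}_{L^\gamma}\le C(A)Rt^{-\delta}$ for $0<t\le T'$. Therefore
\[
 2A\le A+\norm{u}_{X([T,T'])}\le A+C(A)R\,T^{\frac1\rho-\delta}.
\]
As $\rho\delta>1$, this is false if $T$ is large in terms of $A$ and $R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}
This argument is taken from \cite[Section 3]{M1}. We place it here because it
also shows that non-scattering data exist.

Let $f\in H^1\cap\FH$ and $E[f]<0$. The solution stays in $H^1$ and conserves
the energy (see \cite{Ca}), so
$\norm{u(t)}_{L^{p+1}}^{p+1}\ge-(p+1)E[f]>0$ for all $t$. Since
$2<p+1\le\gamma$ and the mass is conserved, $\norm{u(t)}_{L^\gamma}$ is bounded
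away from zero as well. Thus $K(f)=\infty$ and $f\notin S_+$. The same applies
to $cf$ if $c<1$ is close to $1$, whence $\ell(f)>\ell(cf)\ge\lc$.
For a nonzero standing wave, the Pohozaev identity
$\norm{\nabla\varphi}_{L^2}^2
=\frac{N(p-1)}{2(p+1)}\norm{\varphi}_{L^{p+1}}^{p+1}$
(see \cite[Chapter 8]{Ca}) and $N(p-1)<4$ give $E[\varphi]<0$.\qed

\medskip
A large multiple of a Gaussian has negative energy, so $\lc<\infty$.
Furthermore, $\overline{u}(-t)$ is the solution with datum $\overline f$.
Hence $f\in S_-$ if and only if $\overline f\in S_+$, and consequently
\begin{equation}\label{eq:lc}
 \lc=\inf\{\ell(f)\mid f\in\FH\setminus S_+\}<\infty.
\end{equation}

\section{Weak limits of initial data}\label{sec:weak}
Let $\{f_n\}$ be bounded in $\FH$, with solutions $u_n$. By \eqref{eq:L2} and
\eqref{eq:holder}, $\{u_n\}$ is bounded in $Z([0,T])$ and in $X([0,T])$ for
each finite $T$. It then follows from \eqref{eq:weight} and \eqref{eq:decay}
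that
\begin{equation}\label{eq:H1}
 \{e^{-i|x|^2/4t}u_n(t)\}_n\ \text{ is bounded in $H^1$ for each }t>0.
\end{equation}
This is our only source of compactness. Note that $\delta<1$, so that $\gamma$
is below the Sobolev exponent.

\begin{lemma}\label{lem:zero}
If $f_n\wto0$ in $\FH$, then $u_n(t)\to0$ in $L^\gamma_{\mathrm{loc}}(\R^N)$
for each $t>0$.
\end{lemma}
\begin{proof}
Fix $I=[0,T]$. It suffices to prove the claim for $t\in(0,T]$ along a further
subsequence of any given subsequence. By \eqref{eq:holder}, $F(u_n)$ is bounded
in the reflexive space $Y'(I)$, so we may assume that $F(u_n)\wto h$ there. Set
\[
 w(t)=i\int_0^te^{i(t-\tau)\Delta}h(\tau)\,d\tau,\qquad w\in Z(I).
\]
The Duhamel formula and \eqref{eq:str} give $u_n(t)\wto w(t)$ in $L^2$ for every
$t\in I$. By \eqref{eq:H1} and Rellich's theorem, $u_n(t)\to w(t)$ in
$L^\gamma_{\mathrm{loc}}$ for $t\in(0,T]$.

As the masses are bounded, dominated convergence shows that $u_n\to w$ in
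$L^2(I\times B)$ for every ball $B$. Along a subsequence, therefore,
$F(u_n)\to F(w)$ almost everywhere. Weak and almost everywhere limits agree, so
$h=F(w)$. Since $w(0)=0$, Lemma \ref{lem:gronwall} with $z=v=w$ and $m=0$ gives
$w=0$.
\end{proof}

\begin{lemma}[splitting]\label{lem:split}
If $f_n\wto f$ in $\FH$ and $T<\infty$, then
\[
 K_T(f_n)\le K_T(f)+K_T(f_n-f)+o(1)\qquad\text{as }n\to\infty.
\]
\end{lemma}
\begin{proof}
Let $u_n$, $u$, $w_n$ be the solutions with data $f_n$, $f$, $f_n-f$.
Put $z_n=u_n-u-w_n$ and $I=[0,T]$. We show that $z_n\to0$ in $X(I)$.
For $a,b\in\C$ we have
\[
 |F(a+b)-F(a)-F(b)|\le C(|a|+|b|)^{p-1}\min(|a|,|b|).
\]
Indeed, if $|b|\le|a|$, apply \eqref{eq:F} to $F(a+b)-F(a)$ and estimate $F(b)$
directly. Combining this with \eqref{eq:F} for $F(u_n)-F(u+w_n)$, we obtain
\[
 |(i\partial_t+\Delta)z_n|\le v_n^{p-1}(|z_n|+m_n),\qquad z_n(0)=0,
\]
where $v_n=C(|u_n|+|u|+|w_n|)$ is bounded in $X(I)$ and
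$m_n=\min(|u|,|w_n|)$. For every ball $B$,
\[
 \norm{m_n(t)}_{L^r}
 \le\norm{w_n(t)}_{L^r(B)}+\norm{u(t)}_{L^r(\R^N\setminus B)}.
\]
Since $r\le\gamma$, Lemma \ref{lem:zero} shows that $\norm{m_n(t)}_{L^r}\to0$
for almost every $t\in I$. Also $m_n\le|u|\in Y(I)$, so $m_n\to0$ in $Y(I)$ by
dominated convergence. Lemma \ref{lem:gronwall} now gives $z_n\to0$ in $Z(I)$,
and hence in $X(I)$.
\end{proof}

\begin{lemma}[non-vanishing]\label{lem:nonzero}
Let $\{f_n\}$ be bounded in $\FH$ with $K(f_n)\to\infty$. Then there are
$\xi_n\in\R^N$ and $f\ne0$ such that $e^{i\xi_n\cdot x}f_n\wto f$ in $\FH$ along
a subsequence.
\end{lemma}
\begin{proof}
There is a time $t>0$ at which $\norm{u_n(t)}_{L^\gamma}$ does not tend to zero.
Otherwise, for each finite $T$, the functions
$t\mapsto\norm{u_n(t)}_{L^\gamma}$ would tend to zero pointwise on $(0,T)$ while
being bounded in $L^{2/\delta}(0,T)$. Since $\rho<2/\delta$, Egorov's theorem
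and H\"older's inequality would give $K_T(f_n)\to0$. Proposition
\ref{prop:crit}\,(2) with $A=1$ would then yield $K(f_n)\le2$ for large $n$,
contrary to the assumption.

Fix such a $t$ and let $Q=[0,1)^N$. Summing the Sobolev inequality over the
cubes $y+Q$, $y\in\mathbb{Z}^N$, gives
\[
 \norm{v}_{L^\gamma}^\gamma
 \le C\norm{v}_{H^1}^2\sup_y\norm{v}_{L^\gamma(y+Q)}^{\gamma-2}.
\]
By \eqref{eq:H1}, there are therefore $c>0$ and points $y_n$ with
$\norm{u_n(t)}_{L^\gamma(y_n+Q)}\ge c$ along a subsequence. For
$\xi_n=-y_n/2t$ this reads $\norm{u_n^{\xi_n}(t)}_{L^\gamma(Q)}\ge c$.
The data $e^{i\xi_n\cdot x}f_n$ of the solutions $u_n^{\xi_n}$ are bounded in
$\FH$. A further subsequence of them has a weak limit $f$, and $f\ne0$ by Lemma
\ref{lem:zero}.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}
We work with the threshold for uniform bounds,
\[
 \ell_*:=\sup\Bigl\{L\ge0\Bigm|\sup_{\ell(g)\le L}K(g)<\infty\Bigr\}.
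\]
The set on the right contains $0$. By Proposition \ref{prop:crit}\,(1) and
\eqref{eq:lc}, $\ell_*\le\lc<\infty$.

Choose $f_n\in\FH$ with $\ell(f_n)\le\ell_*+\frac1n$ and
$K(f_n)\in[n,\infty]$. Using the scaling, which multiplies the $L^2$ norm by
$\omega^s$, we arrange that $\norm{f_n}_{L^2}=1$. Then
$\norm{xf_n}_{L^2}^s\le\ell_*+\frac1n$, and so $\norm{f_n}_{\FH}\le R$ for some
$R$. Galilean transforms preserve all these properties. By Lemma
\ref{lem:nonzero} we may thus assume that
\[
 f_n\wto f\ne0\quad\text{in }\FH.
\]
Weak lower semicontinuity gives $0<\ell(f)\le\ell_*$. Moreover,
\begin{align*}
 \norm{f_n-f}_{L^2}^2&=1-\norm{f}_{L^2}^2+o(1),\\
 \norm{x(f_n-f)}_{L^2}^2&=\norm{xf_n}_{L^2}^2-\norm{xf}_{L^2}^2+o(1).
\end{align*}
Since $0<s<1$, it follows that
\[
 \limsup_{n\to\infty}\ell(f_n-f)
 \le\bigl(1-\norm{f}_{L^2}^2\bigr)^{\frac{1-s}2}\ell_*<\ell_*.
\]
By the definition of $\ell_*$, there is $M<\infty$ with $K(f_n-f)\le M$ for all
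large $n$.

Suppose that $K(f)<\infty$. Put $A=K(f)+M+1$ and take $T=T(A,R)$ from
Proposition \ref{prop:crit}\,(2). For large $n$, Lemma \ref{lem:split} gives
$K_T(f_n)\le A$, and hence $K(f_n)\le2A$. This contradicts $K(f_n)\ge n$.

Therefore $K(f)=\infty$, that is, $f\notin S_+$. We conclude that
\[
 \lc\le\ell(f)\le\ell_*\le\lc.
\]
So $\lc=\ell(f)>0$, and $\ucz=f$ has both required properties.\qed

\begin{remark}
The proof gives two further facts. Since $\ell_*=\lc$, the scattering norm $K$
is bounded on $\{\ell\le L\}$ for every $L<\lc$. Also, $\ell(f)=\ell_*$ forces
$\norm{f}_{L^2}=1$ and $\norm{xf}_{L^2}^s=\ell_*$, so that $f_n\to f$ strongly
in $\FH$. This recovers the compactness of normalized minimizing sequences
modulo Galilean transforms \cite[Lemma 6.1]{M1}.
\end{remark}

\end{document}
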